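\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\UT}{\mathsf{UT}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\sg}[1]{\langle #1\rangle}
\newcommand{\gp}[1]{\langle #1\rangle_{\mathrm{grp}}}

\title{Semigroup intersection in two-step nilpotent groups\\ via palindromes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong proved that one can decide in polynomial time whether finitely many
finitely generated subsemigroups of a two-step nilpotent group of rational
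unitriangular matrices have a common element. We give a short proof of this
theorem. In such a group the logarithm of a palindrome is the sum of the
logarithms of its letters, so the logarithms of the elements of any
subsemigroup form a convex cone, up to scaling. This replaces the word
combinatorics of the original proof, with its estimates and parity conditions.

The same observation yields Dong's second theorem, the decidability of
\emph{Orbit Intersection} in the Heisenberg group $\HH_3(\Q)$.
\end{abstract}

\section{Introduction}

Questions about finitely generated matrix semigroups tend to be undecidable in
general and to become linear algebra when the matrices commute. Two-step
nilpotent groups, such as the Heisenberg groups, are on the border. Products
in these groups are described by quadratic polynomials, and a decision problem
may or may not depend on the quadratic terms in an essential way.

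Write $\sg{\mG}$ for the semigroup of non-empty products of elements of $\mG$.
This paper is about two problems whose input consists of finitely many matrices.
\begin{itemize}
\item[i.] \emph{(Intersection Emptiness)} Is
$\sg{\mG_1}\cap\dots\cap\sg{\mG_M}$ empty?
\item[ii.] \emph{(Orbit Intersection)} Is $T\cdot\sg{\mG}\cap S\cdot\sg{\mH}$ empty?
\end{itemize}
The first goes back to Markov~\cite{Markov}, and is undecidable already for
$3\times3$ upper triangular integer matrices~\cite{HalavaHarju}. The second
was solved for commuting matrices by Babai et al.~\cite{Babai}.
Dong~\cite{Dong} solved the first in polynomial time in 2-step nilpotent
unitriangular groups, and showed that the second is decidable in $\HH_3(\Q)$.
We reprove both results.

Two special cases have been studied extensively.
\begin{itemize}
\item[iii.] \emph{(Identity Problem)} Does $\sg{\mG}$ contain $I$?
\item[iv.] \emph{(Membership Problem)} Does $\sg{\mG}$ contain a given matrix?
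\end{itemize}
In the rational Heisenberg groups they were solved by Ko, Niskanen and
Potapov~\cite{KNP} and by Colcombet, Ouaknine, Semukhin and
Worrell~\cite{COSW}, respectively. The Identity Problem was then settled in
nilpotency class at most ten by Dong~\cite{DongId}, and in every class by
Shafrir~\cite{ShafrirSat} and by Bodart, Ciobanu and Metcalfe~\cite{BCM}. The
last two papers rest on a criterion for a subsemigroup to be a group, whereas
semigroups that contain no subgroup at all can still intersect. Membership is
undecidable in large direct powers of $\HH_3(\Z)$~\cite{Romankov}. Results of
Bodart~\cite{Bodart} and Shafrir~\cite{ShafrirBdd} give other proofs that Orbit
Intersection is decidable in $\HH_3(\Q)$. They are more general, but pass
through the Knapsack Problem~\cite{KLZ} and hence through quadratic
Diophantine equations. For Intersection Emptiness we know of no earlier proof
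other than Dong's.

The core of Dong's proof is the construction of a word in which the number of
occurrences of each letter, and the signed number of occurrences of each
two-letter subword, take prescribed values~\cite[Section~4]{Dong}. This is
possible under parity conditions and explicit quadratic inequalities, which
must then be arranged in each application. We avoid this construction.
Palindromes whose letters are \emph{arbitrary elements of the semigroup} allow
logarithms to be added freely (Lemma~\ref{lem:cone}). After that, the only
words needed are the generators and the products $A^tB^t$ of two of their
powers (Proposition~\ref{prop:power}).

The individual ingredients are known. Matrix logarithms were brought to these
problems in~\cite{COSW,DongId}. Our algorithm is a streamlined form of the one
in~\cite{Dong}. The cancellation in a palindrome also appears there, as the
starting point of the word construction. It is closely related to Baer's way
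of defining a sum in a group of class two~\cite{Baer}, and to the semigroup law
$xyyx=yxxy$ of Mal'cev and Neumann--Taylor~\cite{Malcev,NT}. Raising letters to
a large power to make commutators dominate is a standard device;
see~\cite{KNP,DongId,ShafrirSat}. Our contribution is to combine these into a
convexity argument that needs no counting of subwords.

\section{Main results}

Let $\UT(n,\Q)$ be the group of upper unitriangular $n\times n$ rational
matrices. Entries are written in binary. The main theorem is the following; in
it, $n$ and $M$ may be part of the input.

\begin{theorem}[Dong~\cite{Dong}]\label{thm:inter}
There is a polynomial time algorithm which, given finite subsets
$\mG_1,\dots,\mG_M$ of a 2-step nilpotent subgroup of $\UT(n,\Q)$, decides
whether $\sg{\mG_1}\cap\dots\cap\sg{\mG_M}$ is empty.
\end{theorem}

The proof occupies Sections~\ref{sec:pal} and~\ref{sec:alg}. It uses only the
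Baker--Campbell--Hausdorff formula and polynomial time linear programming.

The Heisenberg group $\HH_n(\K)$ consists of the upper unitriangular
$n\times n$ matrices over $\K$ that agree with $I$ outside the first row and
the last column.

\begin{corollary}\label{cor:groups}
Intersection Emptiness is decidable in polynomial time in
\begin{itemize}
\item[(i)] the groups $\HH_n(\K)$, where $\K$ is a number field, and their
direct products;
\item[(ii)] 2-step nilpotent groups given by a finite presentation.
\end{itemize}
\end{corollary}

This is also in~\cite{Dong}, except for the time bound in~(ii). We deduce it in
Appendix~\ref{app}. The last result is proved in Section~\ref{sec:orbit}.

\begin{theorem}[Dong~\cite{Dong}]\label{thm:orbit}
There is an algorithm which, given $T,S\in\HH_3(\Q)$ and finite sets
$\mG,\mH\subseteq\HH_3(\Q)$, decides whether $T\cdot\sg{\mG}\cap S\cdot\sg{\mH}$
is empty.
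\end{theorem}

\section{Preliminaries}

\paragraph{Conventions.}
A group is \emph{2-step nilpotent} if all its commutators are central.
Throughout, $G$ is a 2-step nilpotent subgroup of $\UT(n,\Q)$. A word over $G$
also stands for its product, and $\gp{\mG}$ is the group generated by $\mG$. A
statement holds for \emph{sufficiently divisible} $N$ if it holds for all
positive multiples of some positive integer. Finitely many such statements
therefore hold for a common $N$.

\paragraph{Linear systems.}
Solvability of a rational system of linear equations and weak inequalities is
decidable in polynomial time over $\Q$, and is decidable over
$\Z$~\cite{Schrijver}.

\paragraph{Logarithms and the Baker--Campbell--Hausdorff formula.}
Let $\mathfrak u(n)$ be the space of strictly upper triangular rational
$n\times n$ matrices, with $[X,Y]=XY-YX$. The map
$\log A=\sum_{k=1}^{n-1}(-1)^{k-1}(A-I)^k/k$ is a bijection from $\UT(n,\Q)$ to
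$\mathfrak u(n)$. It is computable in polynomial time, has inverse $\exp$, and
satisfies $\log A^t=t\log A$ for $t\in\Z$. For $B_1,\dots,B_k\in G$, the
Baker--Campbell--Hausdorff formula reads
\begin{equation}\label{eq:bch}
\log(B_1\cdots B_k)=\sum_{i}\log B_i+\frac12\sum_{i<j}[\log B_i,\log B_j].
\end{equation}
This form of it is standard; Appendix~\ref{app} recalls why there are no higher
terms.

For a finite set $\mG\subseteq G$, let $D(\mG)$ be the $\Q$-span of the
brackets $[\log A,\log B]$ with $A,B\in\mG$. If a word $w$ over $\mG$ contains
each letter $A$ exactly $\ell_A$ times, then~\eqref{eq:bch} gives
\begin{equation}\label{eq:count}
\log w\in\sum_{A\in\mG}\ell_A\log A+D(\mG).
\end{equation}

\section{A convexity property from palindromes}\label{sec:pal}

Our aim is a converse to~\eqref{eq:count}, valid up to scaling when all the
$\ell_A$ are positive. Reversing the sequence $B_1,\dots,B_k$ changes the sign
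of the second sum in~\eqref{eq:bch}. Hence
\begin{equation}\label{eq:pal}
\log(B_1\cdots B_k)=\log B_1+\dots+\log B_k
\qquad\text{if } (B_1,\dots,B_k)=(B_k,\dots,B_1).
\end{equation}

\begin{lemma}\label{lem:cone}
Let $\mS$ be a subsemigroup of $G$. Let $X$ be a linear combination of
logarithms of elements of $\mS$, with non-negative rational coefficients that
are not all zero. Then $\exp(NX)\in\mS$ for sufficiently divisible $N$.
\end{lemma}

\begin{proof}
Clearing denominators and repeating terms, write $dX=\log P_1+\dots+\log P_k$
with integers $d,k\ge1$ and $P_i\in\mS$. By~\eqref{eq:pal},
$\exp(2dX)=P_1\cdots P_kP_k\cdots P_1$. This element and its positive powers
lie in $\mS$.
\end{proof}

For a non-empty finite set $\mG\subseteq G$, put
\[
R(\mG)=\Big\{\sum_{A\in\mG}\ell_A\log A \;\Big|\; \ell_A\in\Q_{>0}\Big\}+D(\mG).
\]

\begin{proposition}\label{prop:power}
If $X\in R(\mG)$, then $\exp(NX)\in\sg{\mG}$ for sufficiently divisible $N$.
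\end{proposition}

\begin{proof}
Write $X=\sum_A\ell_A\log A+\sum_{A,B}c_{AB}[\log A,\log B]$ with all
$\ell_A>0$. Since the bracket is antisymmetric, we may take all $c_{AB}\ge0$.
For an integer $t\ge1$, formula~\eqref{eq:bch} gives
$\log(A^tB^t)=t\log A+t\log B+\frac{t^2}{2}[\log A,\log B]$. Therefore
\[
X=\sum_A\Big(\ell_A-\frac2t\sum_B(c_{AB}+c_{BA})\Big)\log A
+\sum_{A,B}\frac{2c_{AB}}{t^2}\,\log(A^tB^t).
\]
For large $t$ the coefficients in the first sum are positive, and
Lemma~\ref{lem:cone} applies.
\end{proof}

\section{Deciding Intersection Emptiness in polynomial time}\label{sec:alg}

Given finite sets $\mG_1,\dots,\mG_M\subseteq G$, consider the linear system
\begin{equation}\label{eq:lp}
X=\sum_{A\in\mG_m}\ell_{mA}\log A+\sum_{A,B\in\mG_m}c_{mAB}[\log A,\log B],
\qquad \ell_{mA}\ge0\qquad(1\le m\le M).
\end{equation}
Its unknowns are the matrix $X\in\mathfrak u(n)$ and the rational numbers
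$\ell_{mA}$ and $c_{mAB}$.

\begin{center}
\fbox{\parbox{0.92\textwidth}{%
\textbf{Algorithm for Intersection Emptiness}
\begin{enumerate}
\item While there are $m$ and $A\in\mG_m$ such that system~\eqref{eq:lp}, for
the current sets, has no solution with $\ell_{mA}\ge1$, delete $A$ from $\mG_m$.
\item Answer ``empty'' if some $\mG_m$ is now empty, and ``non-empty'' otherwise.
\end{enumerate}}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:inter}]
A deletion does not change $\bigcap_m\sg{\mG_m}$. Indeed, let $g$ be a common
element, written as a word $w_m$ over $\mG_m$ for each $m$.
By~\eqref{eq:count}, system~\eqref{eq:lp} has a solution in which $X=\log g$
and $\ell_{mA}$ is the number of occurrences of $A$ in $w_m$. So no letter of
$w_m$ is deleted from $\mG_m$. In particular, the answer ``empty'' is correct.

Suppose the answer is ``non-empty''. For each remaining pair $(m,A)$, the final
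system has a solution with $\ell_{mA}\ge1$. The sum of these solutions has all
$\ell_{mA}>0$, so its matrix $X$ lies in every $R(\mG_m)$. By
Proposition~\ref{prop:power}, some $\exp(NX)$ lies in every $\sg{\mG_m}$.

If the input has $K$ generators in total, there are at most $K$ deletions. The
algorithm therefore solves $O(K^2)$ linear programs, each of polynomial size.
\end{proof}

\section{Deciding Orbit Intersection in $\HH_3(\Q)$}\label{sec:orbit}

We may assume that $\mG$ and $\mH$ are non-empty. Put $U=T^{-1}S$. The orbits
meet exactly when there is a solution to
\begin{equation}\label{eq:orbit}
vw^{-1}=U,\qquad v\in\sg{\mG},\quad w\in\sg{\mH}.
\end{equation}
For a $3\times3$ matrix $A$, let $\varphi(A)=(A_{12},A_{23})$. Let $E$ be the
matrix unit at position $(1,3)$. On $\HH_3(\Q)$ the map $\varphi$ is a
homomorphism to $\Q^2$, and
\[
\varphi(\log A)=\varphi(A),\qquad
[\log A,\log B]=\det(\varphi(A),\varphi(B))\,E .
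\]
In particular, $A$ and $B$ commute if and only if $\varphi(A)$ and $\varphi(B)$
are linearly dependent. Let $\mC\subseteq\Q^2$ be the cone of non-negative
combinations of $\varphi(\mG)\cup-\varphi(\mH)$.

\subsection{Linear case: $\mC\ne\Q^2$, or both semigroups are commutative}

The argument for $\mC\ne\Q^2$ is the one used in~\cite{COSW,Dong}.

\begin{proposition}\label{prop:linear}
If $\mC\ne\Q^2$, or if $\sg{\mG}$ and $\sg{\mH}$ are both commutative, then
solvability of~\eqref{eq:orbit} is decidable.
\end{proposition}

\begin{proof}
We reduce to finitely many linear systems over the non-negative integers. In
each of them, the requirement that $v$ and $w$ be non-empty words is a pair of
linear inequalities.

Suppose $\mC\ne\Q^2$. By Farkas' lemma and linear programming, we can find a
non-zero linear form $f$ that is non-negative on $\mC$. Call a letter $A$
\emph{neutral} if $f(\varphi(A))=0$. Neutral letters commute with each other.
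In the equation $f(\varphi(v))-f(\varphi(w))=f(\varphi(U))$, each occurrence of
a letter $A$ contributes $|f(\varphi(A))|$ to the left side. This bounds the
number of occurrences of non-neutral letters, so we can enumerate the
subsequences they form in $v$ and in $w$. Fill each gap in these subsequences,
including the ends, with a product of unknown powers of the neutral letters of
the relevant alphabet. By~\eqref{eq:bch}, $\log(vw^{-1})$ is an affine function
of the unknown exponents, because a product of two exponents only multiplies a
vanishing bracket. So $\log(vw^{-1})=\log U$ is a linear system.

Now suppose that $\mC=\Q^2$ and both semigroups are commutative. Then
$\varphi(\mG)$ and $\varphi(\mH)$ span two distinct lines, and
$\varphi(U)=p-q$ for a unique $p$ on the first line and $q$ on the second.
Both~\eqref{eq:orbit} and the equation
\[
\log v-\log w-\tfrac12\det(p,q)\,E=\log U
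\]
force $\varphi(v)=p$ and $\varphi(w)=q$, so by~\eqref{eq:bch} they are
equivalent. By commutativity, $\log v$ and $\log w$ are linear in the numbers
of occurrences of the letters.
\end{proof}

\subsection{Group case: $\mC=\Q^2$ and some semigroup is non-commutative}

Here the semigroups can be replaced by the groups they generate. The reason is
the following consequence of Proposition~\ref{prop:power}, which holds in every
2-step nilpotent $G\le\UT(n,\Q)$.

\begin{lemma}\label{lem:absorb}
If $X\in R(\mG)$ and $g\in\gp{\mG}$, then $g\exp(NX)\in\sg{\mG}$ for
sufficiently divisible $N$.
\end{lemma}

\begin{proof}
Let $\mS=\sg{\mG}$. By~\eqref{eq:pal} we have $xyyx=yxxy$, that is,
$y^{-1}x=(xxy)(yyx)^{-1}$. Hence $\mS\mS^{-1}$ is closed under products. It is
also closed under inverses and contains $\mS$, so $g=rs^{-1}$ for some
$r,s\in\mS$.

By~\eqref{eq:count}, $Y=dX-2\log s$ lies in $R(\mG)$ for a large integer $d$.
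Proposition~\ref{prop:power} gives $k\ge1$ with $P=\exp(kY)\in\mS$.
By~\eqref{eq:pal}, $\exp(kdX)=s^kPs^k$. Thus $\exp(kdX)$ and
$g\exp(kdX)=rs^{k-1}Ps^k$ both lie in $\mS$, and every positive multiple $N$ of
$kd$ works.
\end{proof}

\begin{proposition}\label{prop:group}
Suppose that $\mC=\Q^2$ and that $\sg{\mG}$ or $\sg{\mH}$ is non-commutative.
Then~\eqref{eq:orbit} is solvable if and only if $U\in\gp{\mG}\gp{\mH}$, and
this condition is decidable.
\end{proposition}

\begin{proof}
The negative of the sum of the generators of $\mC$ lies in $\mC$. Hence
$\sum_{A\in\mG}x_A\varphi(A)=\sum_{B\in\mH}y_B\varphi(B)$ for some positive
rationals $x_A,y_B$. The matrices $\sum x_A\log A$ and $\sum y_B\log B$ then
differ by an element of $\Q E$, and one of $D(\mG)$, $D(\mH)$ equals $\Q E$. So
there is $X\in R(\mG)\cap R(\mH)$. If $U=gh^{-1}$ with $g\in\gp{\mG}$ and
$h\in\gp{\mH}$, then by Lemma~\ref{lem:absorb} the elements $v=g\exp(NX)$ and
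$w=h\exp(NX)$ solve~\eqref{eq:orbit} for a suitable $N$. The converse is clear.

The commutators of pairs from $\mG$ and of pairs from $\mH$ generate a central
subgroup $I+\delta\Z E$, for a computable rational $\delta>0$. Sorting letters
shows that $\gp{\mG}\gp{\mH}$ is the union of the cosets of this subgroup
represented by
\[
W(z)=\prod_{A\in\mG}A^{a_A}\prod_{B\in\mH}B^{b_B},
\qquad z=(a,b)\in\Z^{\mG}\times\Z^{\mH},
\]
where the products are taken in a fixed order. So we must decide whether some
$z$ satisfies
\[
\varphi(W(z))=\varphi(U)\qquad\text{and}\qquad (W(z)_{13}-U_{13})/\delta\in\Z .
\]
The first condition is linear. The second asks that a rational polynomial in
$z$ take an integer value, and so depends only on $z$ modulo a common
denominator of the coefficients. It remains to solve the first condition in
each of the finitely many admissible residue classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
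Test whether $\mC=\Q^2$ by linear programming, and test commutativity on the
generators. Then apply Proposition~\ref{prop:linear} or
Proposition~\ref{prop:group}.
\end{proof}

\appendix
\section{Deferred proofs and remarks}\label{app}

\paragraph{The absence of higher terms in~\eqref{eq:bch}.}
Let $A,B\in G$, and put $X=\log A$, $Y=\log B$ and $Z=\log(ABA^{-1}B^{-1})$.
The commutator is central in $G$, so $Z$ commutes with all elements of $G$ and
with their logarithms, and $AYA^{-1}=Y+Z$. Conjugation by $A$ is the unipotent
operator $\alpha=\exp(\operatorname{ad}X)$. We have $(\alpha-1)Y=Z$ and
$(\alpha-1)^2Y=0$, whence $[X,Y]=(\log\alpha)Y=Z$. Thus all triple brackets
vanish in the Lie algebra generated by $\log G$. On this algebra the
Baker--Campbell--Hausdorff series reduces to
\[
X*Y=X+Y+\tfrac12[X,Y],
\]
and~\eqref{eq:bch} follows by induction on $k$.

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
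(i) We use the same embedding as~\cite{Dong}. Represent $\K$ by a $\Q$-basis of
size $d$ and its multiplication table. Replacing each entry by the matrix of
multiplication by that entry embeds $\HH_n(\K)$ in $\UT(nd,\Q)$. Direct
products embed block-diagonally. These maps are computable in polynomial time
and have 2-step nilpotent images, so Theorem~\ref{thm:inter} applies.

(ii) Let $\Gamma$ be the given group, with generators $x_1,\dots,x_r$. The
torsion elements of a finitely generated nilpotent group form a finite normal
subgroup, and the quotient embeds in some $\UT(n,\Z)$~\cite{KM}. So there is a
homomorphism $\iota\colon\Gamma\to\UT(n,\Q)$ with finite kernel $F$. We do not
need to compute it.

Every 2-step nilpotent Lie algebra over $\Q$ is a 2-step nilpotent group under
$*$. Let $\mathfrak f$ be the free such algebra on $e_1,\dots,e_r$; it has
dimension $r+\binom r2$. Evaluate the relators of $\Gamma$ in $(\mathfrak f,*)$
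at $x_i=e_i$. Their values $\rho$ and the brackets $[\rho,e_i]$ span an ideal
$J$. Put $L=\mathfrak f/J$. Then $x_i\mapsto e_i+J$ defines a homomorphism
$\psi\colon\Gamma\to(L,*)$. By the preceding paragraph,
$e_i\mapsto\log\iota(x_i)$ extends to a Lie homomorphism
$\lambda\colon\mathfrak f\to\mathfrak u(n)$, and $\exp\circ\lambda$ is a group
homomorphism on $(\mathfrak f,*)$. Hence $\lambda$ vanishes on each $\rho$, and
so on $J$. Thus $\iota$ factors through $\psi$, and $\ker\psi\subseteq F$.

The group $(L,*)$ acts faithfully on $L$ by the affine maps $Y\mapsto X*Y$. In
a basis of $L$ that begins with a basis of $[L,L]$, this action embeds $(L,*)$
in $\UT(\dim L+1,\Q)$. The algebra $L$ and the matrices of the input elements
are computable in polynomial time by linear algebra, even if exponents in words
are written in binary. So Theorem~\ref{thm:inter} decides whether the
semigroups $\sg{\psi(\mG_m)}$ intersect.

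They certainly do if the $\sg{\mG_m}$ intersect. Conversely, suppose that
elements $g_m\in\sg{\mG_m}$ have the same image under $\psi$. Write
$g_m=g_1f_m$ with $f_m\in F$, and let $c_m=f_m^{-1}g_1^{-1}f_mg_1\in F$. For
$N=2|F|$ we get $g_m^N=g_1^Nf_m^Nc_m^{N(N-1)/2}=g_1^N$, so $g_1^N$ lies in
every $\sg{\mG_m}$.
\end{proof}

\paragraph{The case distinction in Section~\ref{sec:orbit}.}
In~\cite{Dong} the cases are determined by the dimension of the intersection of
the cones generated by $\varphi(\mG)$ and $\varphi(\mH)$. When this dimension
is at most one, the argument there uses a line that weakly separates the two
cones. Such a line need not exist: the cones may be two distinct lines, or the
plane and a ray. It exists exactly when $\mC\ne\Q^2$, which is why we divide
the cases by this condition. The two examples are covered by
Propositions~\ref{prop:linear} and~\ref{prop:group}, respectively.

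\end{document}
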